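\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title[The largest discrepancy for given degree and height]
{The largest discrepancy of a polynomial of given degree and height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Erd\H{o}s--Tur\'an inequality bounds the angular discrepancy of the zeros
of a polynomial in terms of its degree and its height. We determine the largest
possible discrepancy, for every degree and every height, to within an interval
of length three. In particular, the height of $z^N-1$ may be subtracted from the
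height in the inequality, and we find the best constant in the resulting bound.
\end{abstract}

\maketitle

\section{Introduction.}

The zeros of $z^N-1$ are spread around the unit circle as evenly as $N$ points
can be, while those of $(z-1)^N$ are as badly spread as possible. Erd\H{o}s and
Tur\'an \cite{ET} showed that the size of a polynomial on the unit circle limits
how far it can move from the first example towards the second. The best constant
in their inequality is now known. Even with that constant, the inequality only
says that the zeros of $z^N-1$ have discrepancy $O(\sqrt N)$. In this paper we
find the true relation between size and discrepancy, from one example to the
other, with an error of at most a few zeros.

Let $P(z)=z^N+a_{N-1}z^{N-1}+\dots+a_0$ with $a_0\ne0$, and let
$\theta_1,\dots,\theta_N$ be the arguments of its zeros. We write $m$ for
normalized Lebesgue measure on the unit circle, and measure the size of $P$ by
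$$
h(P)=\int\log^+\frac{|P|}{\sqrt{|a_0|}}\,dm .
$$
If $N(I;P)$ counts the points $e^{i\theta_j}$ on an arc $I$, then the
{\sl discrepancy} is
$$
\D(P)=\sup_I\Big|N(I;P)-\frac{|I|}{2\pi}N\Big|,
$$
which lies between $1$ and $N$. Put
$$
\cL(\beta)=-\frac2\pi\int_0^\beta\log(2\sin v)\,dv\qquad(0<\beta<\pi/2).
$$
The maximum of $\cL$ is $h_0=\cL(\pi/6)=0.32306\ldots$. Our two examples have
$h(z^N-1)=h_0$ and $h((z-1)^N)=Nh_0$, and Dubickas and Pritsker \cite{DP}
proved that $h(P)\ge h_0$ always. Our first result says that only the excess of
$h(P)$ over $h_0$ can produce discrepancy.

\begin{theorem}\label{thm1}
For every $P$ as above,
$$
\D(P)\le2+C_0\sqrt{N\big(h(P)-h_0\big)},\qquad
C_0=\frac{\sqrt{\pi\sqrt3}}{\log(2+\sqrt3)}=1.7712\ldots.
$$
The constant $C_0$ cannot be lowered, even if $2$ is replaced by a larger
constant.
\end{theorem}

This is a consequence of a bound that is nearly exact at every height. For
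$0<\beta<\pi/2$ and $0<\theta<\omega\le\pi$ define
\begin{equation}\label{gamma}
\gamma(\theta)=\frac1\pi\log\Big|\frac{\sin(\psi+\beta)}{\sin(\psi-\beta)}\Big|,
\qquad\text{where}\quad
\sin\psi=\frac{\sin(\theta/2)}{\sin(\omega/2)},\quad 0<\psi<\frac\pi2,
\end{equation}
and for $D\ge0$ set
\begin{equation}\label{Phi}
\Phi_N(D)=\sup_{\beta,\omega}\Big\{\cL(\beta)
+\frac12\int_0^\omega\gamma(\theta)\Big(D-\frac{N\theta}{\pi}\Big)d\theta\Big\}.
\end{equation}
The function $\Phi_N$ is convex with $\Phi_N(0)=h_0$, and we shall see that it is
strictly increasing. For $h\ge h_0$ let $\Delta(N,h)$ be the solution of
$\Phi_N(\Delta)=h$.

\begin{theorem}\label{thm2}
Let $N\ge1$ and $h_0\le h\le Nh_0$. Then
$$
\lfloor\Delta(N,h)\rfloor\ \le\ \sup_{\deg P=N,\ h(P)\le h}\D(P)\ \le\ \Delta(N,h)+2 .
$$
The lower bound comes from a polynomial with all zeros on the unit circle and a
zero of multiplicity at least $\lfloor\Delta(N,h)\rfloor$.
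\end{theorem}

For $h\ge Nh_0$ the supremum is $N$, so no case is left out. When $h$ is small
compared to $N$ the answer takes a simpler form. Write
$$
c(\beta)=\frac1\pi\tan\beta\,\log^2\cot\frac\beta2,\qquad
K(h)=\min_{0<\beta<\pi/2}\frac{h-\cL(\beta)}{c(\beta)},
$$
so that $c(\pi/6)=C_0^{-2}$.

\begin{corollary}\label{cor3}
Uniformly for $h_0\le h\le Nh_0$, the supremum in Theorem \ref{thm2} equals
$\sqrt{NK(h)}\,(1+O(h/N))+O(1)$. Moreover $K(h)\sim C_0^2(h-h_0)$ as
$h\to h_0$, and $K(h)=(1.686\ldots)^2h+O(1)$ as $h\to\infty$.
\end{corollary}

The method also applies to the norms $\|P\|_p=(\int|P|^p\,dm)^{1/p}$.

\begin{theorem}\label{thm4}
For $0<p\le\infty$,
$$
\D(P)\le1+\frac1p+\sqrt{2(N-1)\log\frac{\|P\|_p}{\sqrt{|a_0|}\,\|1+z\|_p}} .
$$
\end{theorem}

Erd\H{o}s and Tur\'an proved $\D(P)\le16\sqrt{N\log H(P)}$, where
$H(P)=\|P\|_\infty/\sqrt{|a_0|}$. Ganelius \cite{Ga} reduced the constant to
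$2.56\ldots$, and Shu and Wang \cite{SW} reached $\sqrt2$, which is optimal by
examples of Amoroso and Mignotte \cite{AM}. The case $p=\infty$ of Theorem
\ref{thm4} is an equality for $z^N-1$, and it implies the bound of Shu and Wang
by the Cauchy--Schwarz inequality. Mignotte \cite{Mi} proved the stronger
inequality $\D(P)\le C\sqrt{Nh(P)}$ with Ganelius's constant. Soundararajan
\cite{So} obtained $C=8/\pi$, and Carneiro et al.\ \cite{C+} obtained
$C=4/\sqrt\pi$. Recently Carneiro and Milinovich \cite{CM} found the optimal
value $C=h_0^{-1/2}=1.759\ldots$, which is attained by $(z-1)^N$.

Theorem \ref{thm2} implies the inequality of \cite{CM}, as we explain in the last
section. For each fixed $h$ and large $N$ it improves that inequality by a
constant factor, and the factor tends to infinity as $h\to h_0$. At $h(P)=1/2$,
for instance, \cite{CM} gives $1.24\ldots\sqrt N$, while Theorem \ref{thm1}
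already gives $0.75\sqrt N+2$. The additive constant $2$ in Theorems \ref{thm1}
and \ref{thm2} cannot be replaced by anything below $1$. We have not been able to
decide whether $1$ is admissible.

We follow \cite{So} in testing $\log|P|$ against the conjugate of a weight. From
\cite{CM} we take the ideas of bounding only the oscillation of this conjugate,
and of using different weights for arcs of different lengths. A version of
\eqref{gamma} on the real line, with $\sin\beta=1/3$, also appears there. The term
$\cL(\beta)$ is new in this setting, and it records the fact that zeros have
integer multiplicities. We extract it by passing to the derivative, using an
inequality that goes back to de Bruijn and Springer \cite{dB,dBS}; see also
Arestov \cite{Ar}. For the use of the derivative in a related problem on
prescribed zeros, see \cite{LSV}.

\section{Passing to the derivative.}

By an observation of Schur (see \cite[Section 3]{So}), moving the zeros radially
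onto the unit circle does not increase $|P|/\sqrt{|a_0|}$ at any point of the
circle. In proving the upper bounds we may therefore take
$$
P(z)=\prod_{j=1}^N(1-ze^{-i\theta_j}).
$$
Passing to complementary arcs shows that $\D(P)$ is the excess of zeros on some
closed arc, possibly a point. After a rotation this arc is $I=[-\alpha,\alpha]$,
and
\begin{equation}\label{arc}
N(I;P)=\D(P)+N\alpha/\pi\le N.
\end{equation}

Let $q(z)=P(z)-zP'(z)/N$. This has degree at most $N-1$, and $q(0)=1$. The
quotient $q/P=\frac1N\sum_j(1-ze^{-i\theta_j})^{-1}$ has real part greater than
$1/2$ in the unit disk and equal to $1/2$ on the circle. Hence $q$ has no zeros in
the disk, and on the circle
\begin{equation}\label{argq}
|q|=|P'|/N,\qquad|\arg q-\arg P|\le\pi/2 .
\end{equation}
Here and below, logarithms are taken to vanish at $z=0$. Define
$$
\cR(x)=\int\big(x+\log|1+z|\big)^+dm
=\int_0^1\Big(x+\log\Big(2\cos\frac{\pi v}2\Big)\Big)^+dv .
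$$

\begin{lemma}\label{lem5}
We have $h(P)\ge\int\cR(\log|q|)\,dm$, and $\|P\|_p\ge\|1+z\|_p\|q\|_p$ for
$0<p<\infty$.
\end{lemma}

\begin{proof}
For $|\eta|=1$ let $\Lambda f=f-(1-\eta)zf'/N$, where $f$ is a nonzero polynomial
of degree at most $N$. If $f$ has no zeros in the open disk, then
$\re(zf'/Nf)<1/2$ there, and so $\Lambda f$ has none either. For general $f$, let
$g$ be a polynomial of degree at most $N$ without zeros in the open disk, with
$|g|=|f|$ on the circle. Applying the last remark to $f-wg$ for all $|w|>1$ gives
$|\Lambda f|\le|\Lambda g|$ in the disk. Thus
$$
\int\log|\Lambda f|\,dm\le\log|\Lambda g(0)|=\log|g(0)|=\int\log|f|\,dm .
$$
Take $f=P-y$, so that $\Lambda f=q+\eta zP'/N-y$. Averaging over $|y|=R$ and over
$\eta$, and using \eqref{argq}, we obtain
$\int\cR(\log(|q|/R))\,dm\le\int\log^+(|P|/R)\,dm$. The first claim is the case
$R=1$. For the second, integrate against $p^2R^{p-1}dR$.
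\end{proof}

Put $L(\lambda)=\int_0^\lambda\log(2\cos(\pi v/2))\,dv$, so that
$L(1-2\beta/\pi)=\cL(\beta)$. From the definition of $\cR$,
\begin{equation}\label{young}
\cR(x)\ge\lambda x+L(\lambda)\qquad(0\le\lambda\le1),
\end{equation}
with equality when $\lambda=1-2\beta/\pi$ and $x=-\log(2\sin\beta)$. Since
$\log|q|$ has mean zero, the choice $\lambda=2/3$ recovers $h(P)\ge h_0$. Our plan
is to let $\lambda$ vary around the circle.

\section{Smoothed counts of the zeros.}

Let $f$ be analytic in the disk, with bounded imaginary part and $f(0)=0$. For
$0<\theta<\pi$ put
$$
n_f(\theta)=\frac1\pi\Big(N\theta-\im f(e^{i\theta})+\im f(e^{-i\theta})\Big).
$$
Apart from finitely many $\theta$, the number of zeros with angles in
$[-\theta,\theta]$ is $n_{\log P}(\theta)$. By \eqref{argq} we have
$n_{\log q}\ge n_{\log P}-1$. Also $n_{\log q}(\theta)-\theta/\pi$ is nonnegative
and nondecreasing, because $\arg(1-we^{i\theta})-\theta/2$ is nonincreasing when
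$|w|\le1$.

Suppose that $V$ lies in a Hardy space $H^r$ with $r>1$ and has real Taylor
coefficients, and write $\im V(e^{i\theta})=-\gamma(\theta)$ for $0<\theta<\pi$.
As $Vf$ has mean zero,
\begin{equation}\label{pair}
\int\re V\,\re f\,dm=\int\im V\,\im f\,dm
=\frac12\int_0^\pi\gamma(\theta)\Big(n_f(\theta)-\frac{N\theta}\pi\Big)d\theta .
\end{equation}

We now describe the functions $V$ to be used. For $0\le a<\omega\le\pi$ let
$$
s(z)=\Big(\frac{1-2z\cos a+z^2}{1-2z\cos\omega+z^2}\Big)^{1/2},\qquad s(0)=1.
$$
Since $s^2=(x-\cos a)/(x-\cos\omega)$ with $x=(z+1/z)/2\notin[-1,1]$, the function
$s$ has positive real part in the disk. For $a<\theta<\omega$ we have
$$
s(e^{i\theta})=-i\tan\psi,\qquad\text{where}\quad
\sin^2\psi=\frac{\cos a-\cos\theta}{\cos a-\cos\omega},
$$
and on the rest of the upper semicircle $s$ is positive. For $0<\beta<\pi/2$ put
$$
V=\frac2\pi\arctan(s\cot\beta),\qquad\lambda=V(0)=1-\frac{2\beta}\pi .
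$$
Then $0<\re V<1$ in the disk. The corresponding $\gamma$ is given on $(a,\omega)$
by the first formula in \eqref{gamma}, and vanishes elsewhere. We call it the
{\sl weight} $\gamma_{a,\omega,\beta}$; the weights in \eqref{Phi} are those with
$a=0$. The {\sl pole} of the weight is the angle $\xi$ at which $\psi=\beta$. On
the circle, $\re V=0$ for $a<|\theta|<\xi$ and $\re V=1$ for $\xi<|\theta|<\omega$.
Finally, write
$$
J(\gamma;\alpha,d)=\int_0^\pi\gamma(\theta)
\big((\alpha+d)\mathbf 1_{\theta>\alpha}-\theta\big)d\theta .
$$

\begin{proposition}\label{prop6}
Let $d=\pi(\D(P)-2)/N$, and let $\gamma=\gamma_{a,\omega,\beta}$ be a weight with
pole $\xi\ge\alpha$. Then
\begin{align}
h(P)&\ge\cL(\beta)+\frac N{2\pi}J(\gamma;\alpha,d),\label{key}\\
h(P)&\ge\frac N{2\pi}J\Big(\gamma;\alpha,d+\frac{2\pi}N\Big).\label{plain}
\end{align}
\end{proposition}

\begin{proof}
Since $h(P)\ge\int\re V\log|P|\,dm$, the second bound follows from \eqref{pair}
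and \eqref{arc}. For the first, Lemma \ref{lem5} and \eqref{young} give
$$
h(P)\ge\int\re V\log|q|\,dm+\int L(\re V)\,dm .
$$
The function $L$ extends analytically to the strip $|\re w|<1$. For $0<x<1$,
$$
\Big|\frac\partial{\partial y}\re L(x+iy)\Big|
=\arctan\Big(\tan\frac{\pi x}2\tanh\frac{\pi|y|}2\Big)\le\frac{\pi x}2 ,
$$
and hence $L(\re V)\ge\re L(V)-\frac\pi2\re V\,|\im V|$ in the disk. Average this
over $|z|=r$ and let $r\to1$. The mean of $L(V)$ is $L(V(0))=\cL(\beta)$, so
$$
\int L(\re V)\,dm\ge\cL(\beta)-\frac12\int_\xi^\omega\gamma(\theta)\,d\theta .
$$
Together with \eqref{pair}, this yields
$$
h(P)\ge\cL(\beta)+\frac12\int_0^\pi\gamma(\theta)
\Big(n_{\log q}(\theta)-\mathbf 1_{\theta>\xi}-\frac{N\theta}\pi\Big)d\theta .
$$
The difference $n_{\log q}(\theta)-\mathbf 1_{\theta>\xi}$ is nonnegative for
$\theta<\alpha$. For $\theta>\alpha$ it is at least $N(I;P)-2=N(\alpha+d)/\pi$.
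\end{proof}

Theorem \ref{thm4} follows from a simpler version of the same argument.

\begin{proof}[Proof of Theorem \ref{thm4}]
It suffices to treat $p<\infty$. As $\|q\|_p\ge1$, we may assume that $N\ge2$ and
that $d=\pi(\D(P)-1-1/p)/(N-1)$ is positive. By \eqref{arc}, $\alpha+d\le\pi$. Put
$\ell=2d/\pi$, form $s$ with $a=\alpha$ and $\omega=\alpha+\ell$, and let
$w=\re s$. This is a probability density on the circle, so Jensen's inequality
gives
$$
\log\|q\|_p\ge\int w\log|q|\,dm-\frac1p\int w\log w\,dm .
$$
On the circle $\re(s\log s)=w\log w-\frac\pi2|\im s|$, and the left side has mean
zero. Thus $\int w\log w\,dm=\frac12\int_\alpha^\omega\tan\psi\,d\theta$. For
$\theta=\alpha+y>\alpha$ we have
$n_{\log q}(\theta)-N\theta/\pi\ge\D(P)-1-(N-1)y/\pi$. So \eqref{pair}, with
$V=s$, gives
$$
\log\|q\|_p\ge\frac{N-1}{2\pi}\int_0^\ell(d-y)\tan\psi\,dy .
$$
By the concavity of the sine on $[0,\pi]$,
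$$
\sin^2\psi=\frac{\sin(y/2)\sin(\alpha+y/2)}{\sin(\ell/2)\sin(\alpha+\ell/2)}
\ge\frac{y^2}{\ell^2}.
$$
The last integral is therefore at least $\ell d-\pi\ell^2/4=d^2/\pi$, and Lemma
\ref{lem5} finishes the proof.
\end{proof}

\section{Estimates for the weights.}

To compare \eqref{key} with \eqref{Phi} we must show that a point is the worst
arc. We first study $J(\gamma;0,d)$ for weights with $a=0$.

Let $g(x)$ denote the function in \eqref{gamma}, written in terms of $x=\sin\psi$
and extended by zero for $x>1$. Integration by parts shows that its moments
$M_j=\int_0^1x^jg(x)\,dx$ satisfy
$$
(j+1)M_j=\frac{\sin2\beta}\pi\ {\rm p.v.}\!\int_0^{\pi/2}
\frac{\sin^{j+1}\psi}{\sin^2\psi-\sin^2\beta}\,d\psi ,
$$
from which
\begin{align*}
M_0&=\frac2\pi\sin\beta\,\log\cot\frac\beta2,&M_1&=\frac{\sin2\beta}4,\\
3M_2&=\frac{\sin2\beta}\pi+M_0\sin^2\beta,&4M_3&=\frac{\sin2\beta}4+2M_1\sin^2\beta .
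\end{align*}
In particular $M_0^2/(4M_1)=\frac2\pi c(\beta)$. With $b=d/2$ and
$\kappa=\sin(\omega/2)$, the substitution $w=\sin(\theta/2)$ gives
\begin{equation}\label{JA}
J(\gamma;0,d)=4\int_0^\kappa g(w/\kappa)A(w)\,dw,\qquad
A(w)=\frac{b-\arcsin w}{\sqrt{1-w^2}} .
\end{equation}
Let $y_0=0.95750\ldots$ be the positive solution of $\artanh y=2y$. The derivative
of $c(\beta)$ has the sign of $\artanh(\cos\beta)-2\cos\beta$. Hence $c$ increases
up to $\beta_0=\arccos y_0=16.7\ldots^\circ$ and decreases afterwards, with
$c(\beta_0)=0.3516\ldots$.

\begin{lemma}\label{lem7}
For $0<d\le\pi$ there is a weight $\gamma_{0,\omega,\pi/6}$ with pole $\xi\ge d/3$
and
$$
J(\gamma;0,d)\ge\frac2\pi c(\pi/6)\,d^2>0.2029\,d^2 .
$$
\end{lemma}

\begin{proof}
If $d\ge2\pi/3$, take $\omega=\pi$. Then $\xi=\pi/3$ and
$\gamma(\theta)=\frac2\pi\sum_{n\ge1}n^{-1}\sin(n\pi/3)\sin n\theta$. We have
$\sum n^{-2}\sin(n\pi/3)=\pi h_0$, and the duplication formula shows that the
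corresponding sum with signs $(-1)^n$ is $-\frac23\pi h_0$. Therefore
\begin{equation}\label{full}
J(\gamma;0,d)=\frac{2h_0}3(5d-2\pi)\ge\frac{2h_0}\pi d^2 ,
\end{equation}
which suffices because $h_0>c(\pi/6)=0.3187\ldots$.

Now let $b=d/2\le\pi/3$. With the moments for $\beta=\pi/6$, put
$$
\rho=\frac{M_0}{2M_1}=0.9681\ldots,\qquad k=\rho M_0=\frac4\pi c(\pi/6)=0.4058\ldots,
$$
and take $\kappa=\rho\sin b$. Then $\xi/2\ge\frac12\rho\sin b>b/3$. Define
$\Gamma$ on $[0,1]$ by $\Gamma''(x)=k-g(x/\rho)$ and $\Gamma(0)=\Gamma'(0)=0$. Our
choice of $\rho$ and $k$ makes $\Gamma''$ orthogonal to $1$ and $x$, so
$\Gamma(1)=\Gamma'(1)=0$. Since $\Gamma''$ is first positive, then negative, and
then positive, it follows that $\Gamma\ge0$. Moreover
\begin{align*}
\int_0^1\Gamma(x)\,dx&=\frac{k-3\rho^3M_2}6=0.01010\ldots,\\
\int_0^1x\Gamma(x)\,dx&=\frac{k-4\rho^4M_3}{24}=0.00502\ldots.
\end{align*}
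As $4\int_0^{\sin b}A(w)\,dw=d^2/2$, two integrations by parts in \eqref{JA} give
$$
J(\gamma;0,d)-\frac{kd^2}2=-4\sin^3b\int_0^1\Gamma(x)A''(x\sin b)\,dx .
$$
It remains to show that the last integral is at most zero. We have
$(1-w^2)A'=wA-1$ and $(1-w^2)A''=A+3wA'$. The minimum of $\cot v+3v$ on
$(0,\pi/2)$ is $3.26\ldots>\pi$, so with $w=\sin v$ we get
$wA=(b-v)\tan v\le1/3$. Thus $A'\le-2/3$ and $A\le b-2w/3$, and
$$
A''(w)\le\frac{b-8w/3}{1-w^2}\le\frac{b-8w/3}{1-(3b/8)^2}.
$$
The mean of $x$ with respect to $\Gamma$ exceeds $0.49$, and
$\frac83\cdot0.49\sin b>b$ for $b\le\pi/3$. This completes the proof.
\end{proof}

Lemma \ref{lem7} shows that
\begin{equation}\label{Philower}
\Phi_N(D)\ge h_0+C_0^{-2}D^2/N\qquad(0\le D\le N).
\end{equation}
In particular the convex function $\Phi_N$ is strictly increasing. Next we give
bounds in the other direction.

\begin{lemma}\label{lem8}
Let $\gamma=\gamma_{0,\omega,\beta}$ have pole $\xi$, and let $d>0$.
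\begin{enumerate}
\item[(a)] $\gamma(\theta)\le\frac1\pi\log|(\theta+\xi)/(\theta-\xi)|$.
\item[(b)] $J(\gamma;0,d)\le0.224\,d^2$, and $J(\gamma;0,d)<0.2\,d^2$ if
$\xi\le d/6$.
\item[(c)] If $d\le\pi/4$ then
$J(\gamma;0,d)\le\frac2\pi c(\beta)d^2/(1-d^2/25)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a function of complex $\theta$, $\tan\psi$ maps the slit strip
$\Omega=\{0<\re\theta<\pi\}\setminus[\omega,\pi)$ conformally onto the right
half-plane. So $\pi\gamma$ is the restriction to $(0,\omega)$ of the Green
function of $\Omega$ with pole $\xi$. Comparison with the right half-plane
gives (a).

For (b) we construct a supersolution. In the upper half-plane let
$y=\sqrt{1-x^2}$, with $y>0$ on $(-1,1)$, and put
$$
S(x)=\frac x2\Big(\log\frac{1+y}{-ix}-y-ix\Big),\qquad
S'(x)=\frac12\log\frac{1+y}{-ix}-y-ix ,
$$
the logarithm being real on the imaginary axis. The function $S$ is bounded. Its
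real part is $\frac x2(\artanh y-y)$ on $(0,1)$, and is zero on $[1,\infty)$ and
on the imaginary axis. Hence $\re S\ge0$ in the first quadrant. On $(0,1)$ we have
$\im S'=\pi/4-x$, and for $x>1$
$$
\im S'=\frac\pi4-x+\sqrt{x^2-1}-\frac12\arctan\sqrt{x^2-1}\ge\frac\pi4-x .
$$
Let $\ell=4d/\pi$, and extend $W(\theta)=\ell^2\re S(\theta/\ell)$ evenly across
the real axis. Then $W$ is bounded and nonnegative in the right half-plane.
Minus its Laplacian is a measure on the positive axis with density at least
$2(d-\theta)$. The maximum principle in $\Omega$ now gives
$J(\gamma;0,d)\le W(\xi)$. We have $W(\xi)=0$ if $\xi\ge\ell$, and otherwise
$$
W(\xi)=\frac{8d^2}{\pi^2}\,x(\artanh y-y),\qquad x=\xi/\ell .
$$
The derivative of $x(\artanh y-y)$ is $\artanh y-2y$. So $W$ increases until
$x=\sqrt{1-y_0^2}=0.288\ldots$, where it attains its maximum $0.2238\ldots d^2$.
Since $W(d/6)=0.183\ldots d^2$, part (b) follows.

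For (c), note that $A(w)\le b-w$ when $w\ge b$. For $w\le b\le\pi/8$ we have
$$
A(w)\le(b-w)(1+0.6w^2)\le b-w+0.15\,b^2w .
$$
Thus $A(w)\le b-(1-d^2/25)w$ throughout, and \eqref{JA} is at most
$4b\kappa M_0-4(1-d^2/25)\kappa^2M_1$. Maximizing over $\kappa$ gives (c).
\end{proof}

For arcs that are not very short, there are weights which do better than the
first bound in Lemma \ref{lem8}(b).

\begin{lemma}\label{lem9}
Suppose $d>0$ and $\alpha+d\le\pi$.
\begin{enumerate}
\item[(a)] If $d/12\le\alpha\le d/3$, there is a weight with $\beta=30^\circ$ and
$\xi\ge\alpha$ for which $J(\gamma;\alpha,d)\ge0.224\,d^2$.
\item[(b)] If $\alpha\ge d/3$ and $\beta$ is $30^\circ$ or $32^\circ$, the weight
$\gamma_{\alpha,\alpha+d,\beta}$ satisfies
$J(\gamma;\alpha,d)\ge\frac14d^2\sin2\beta$.
\end{enumerate}
\end{lemma}

Note that $\frac14\sin60^\circ>0.216$ and $\frac14\sin64^\circ>0.224$.

\begin{proof}
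(a) Put $d_1=\alpha+d$ and $\sigma=\alpha/d_1\in[1/13,1/4]$. Take the weight given
by Lemma \ref{lem7} for $d_1$, which has $\xi\ge d_1/3>\alpha$. By Lemma
\ref{lem8}(a),
$$
J(\gamma;\alpha,d)=J(\gamma;0,d_1)-d_1\int_0^\alpha\gamma(\theta)\,d\theta
\ge d_1^2\Big(0.2029-\frac1\pi\int_0^\sigma\log\frac{1+3x}{1-3x}\,dx\Big).
$$
The expression in parentheses is concave in $\sigma$. It exceeds $0.197$ at
$\sigma=1/13$ and $0.135$ at $\sigma=1/4$. At these points the convex function
$0.224(1-\sigma)^2$ is below $0.191$ and $0.127$ respectively. Since
$d=(1-\sigma)d_1$, this proves (a).

(b) Let $\omega=\alpha+d$ and $f=V-\lambda-\frac1\pi\sin2\beta\,\log s$. On
$(\alpha,\omega)$ we have $-\im f=\gamma-\frac12\sin2\beta$, and $\im f=0$ on the
rest of the upper semicircle. Therefore
\begin{align*}
J(\gamma;\alpha,d)-\frac{d^2\sin2\beta}4
&=-\int_0^\pi(\omega-\theta)\im f(e^{i\theta})\,d\theta\\
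&=-\omega\int_0^1f(r)\frac{dr}r-(\pi-\omega)\int_0^1f(-r)\frac{dr}r .
\end{align*}
The last identity is checked on each power $z^n$ with $n\ge1$, and it extends to
$f\in H^2$ by continuity. So it is enough to prove that $f\le0$ on $(-1,1)$.

On this interval $s\ge\sin(\alpha/2)/\sin(\omega/2)\ge\alpha/\omega\ge1/4$. As a
function of $s>0$, $f$ increases on $(\tan^2\beta,1)$, decreases elsewhere, and
vanishes at $s=1$. Thus only $s=1/4$ needs checking. There
$$
\pi f=2\arctan(\tfrac14\cot\beta)-\pi+2\beta+\sin2\beta\,\log4 ,
$$
which is $-0.076\ldots$ for $\beta=30^\circ$ and $-0.017\ldots$ for
$\beta=32^\circ$.
\end{proof}

\section{Proof of the upper bounds.}

Since $h(P)\ge h_0$, we may assume that $\D(P)>2$. Put $d=\pi(\D(P)-2)/N$, so that
$\alpha+d+2\pi/N\le\pi$ by \eqref{arc}. We claim that
\begin{equation}\label{goal}
h(P)\ge\cL(\beta)+\frac N{2\pi}J(\gamma;0,d)
\qquad\text{for every }\gamma=\gamma_{0,\omega,\beta}.
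\end{equation}
This says that $h(P)\ge\Phi_N(\D(P)-2)$. It gives the upper bound in Theorem
\ref{thm2}, and by \eqref{Philower} it gives the inequality in Theorem \ref{thm1}.

In proving \eqref{goal} we may assume that $J(\gamma;0,d)\ge0.2\,d^2$, since
otherwise the weight of Lemma \ref{lem7} has a larger right side. Then
$\int\gamma\,d\theta\ge0.2\,d$, and $\xi>d/6$ by Lemma \ref{lem8}(b).

Suppose first that $\alpha\le d/12$. Lemma \ref{lem8}(a) gives
$\gamma(\theta)\le\frac1\pi\log\frac{d+6\theta}{d-6\theta}$ on $[0,\alpha]$, and
convexity then gives $\int_0^\alpha\gamma\,d\theta\le\alpha(\log3)/(2\pi)$. Hence
\begin{align*}
J(\gamma;\alpha,d)-J(\gamma;0,d)
&=\alpha\int_0^\pi\gamma\,d\theta-(\alpha+d)\int_0^\alpha\gamma\,d\theta\\
&\ge\alpha d\Big(0.2-\frac{13\log3}{24\pi}\Big)\ge0 ,
\end{align*}
and \eqref{goal} follows from \eqref{key} with the same weight.

If $d/12\le\alpha\le d/3$, we use \eqref{key} with the weight of Lemma
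\ref{lem9}(a). By Lemma \ref{lem8}(b) and $\cL(\beta)\le h_0$, this gives
\eqref{goal}.

Finally let $\alpha\ge d/3$. There are three possibilities.

If $\beta\le28^\circ$, use \eqref{key} with the weight of Lemma \ref{lem9}(b) for
$32^\circ$. We have $\cL(32^\circ)\ge\cL(28^\circ)\ge\cL(\beta)$, because
$4\sin(30^\circ+v)\sin(30^\circ-v)\le1$. So Lemma \ref{lem8}(b) again gives
\eqref{goal}.

If $\beta\ge28^\circ$ and $d\le\pi/4$, then
$\frac2\pi c(\beta)\le\frac2\pi c(28^\circ)<0.208$, and Lemma \ref{lem8}(c) gives
$J(\gamma;0,d)<0.214\,d^2$. Now use \eqref{key} with the weight of Lemma
\ref{lem9}(b) for $30^\circ$.

If $d\ge\pi/4$, put $d'=d+2\pi/N$. Then $d'\le\pi\le4d$, so $\alpha\ge d'/12$, and
one of the two parts of Lemma \ref{lem9} applies to $d'$. By \eqref{plain},
$$
h(P)\ge\frac N{2\pi}\,0.224\,d'^2\ge\frac N{2\pi}\,0.224\,d^2+0.448\,d .
$$
As $0.448\,\pi/4>h_0$, Lemma \ref{lem8}(b) gives \eqref{goal} in this case too.

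\section{Polynomials with a multiple zero.}

By \eqref{full} we have $\Phi_N(N)\ge(N+1)h_0$, so $\Delta(N,h)<N$ in the range of
Theorem \ref{thm2}. If $\Delta(N,h)<1$, the polynomial $z^N-1$ gives the lower
bound. Otherwise it follows from the next result.

\begin{proposition}\label{prop10}
For all integers $1\le D<N$ there is a polynomial $P$ of degree $N$, with all
zeros on the unit circle and a zero of multiplicity $D$, such that
$h(P)\le\Phi_N(D)$.
\end{proposition}

We shall round a measure consisting of an atom and a density on an arc. Measures
of this shape occur in \cite{AM} and \cite{SW}. The point here is that the
rounding error is subordinate to $\log(1+z)$.

\begin{proof}
{\sl The measure.} Let $\delta=D/N$ and $\delta<\kappa=\sin(\omega/2)<1$. Form $s$
with $a=0$, and put
$$
T=\frac\delta\kappa\cdot\frac1s+\Big(1-\frac\delta\kappa\Big)s .
$$
Since $\re T>0$ and $T(0)=1$, there is a probability measure $\mu$ on the circle
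such that $F(z)=\int\log(1-z\bar\zeta)\,d\mu(\zeta)$ satisfies $1-2zF'=T$. Near
$z=1$ we have $1/s\sim2\kappa/(1-z)$. So $\mu$ has mass $\delta$ at $1$, no mass
on $0<|\theta|<\omega$, and the positive even density $T$ on the remaining arc.

Let $u(\theta)=\re F(e^{i\theta})$, so that $2u'=\im T$. On $[\omega,\pi]$ the
function $u$ has the constant value
$$
t=F(-1)=\frac12\int_0^1\big(1-T(-r)\big)\frac{dr}r ,
$$
while on $(0,\omega)$
$$
2u'=\frac\delta\kappa\cot\psi-\Big(1-\frac\delta\kappa\Big)\tan\psi .
$$
Thus $u$ is strictly concave on $(0,\omega)$. It rises from $-\infty$, crosses the
level $t$ at a single angle $\xi$, has a maximum at some $\theta_*\in(\xi,\omega)$,
and returns to $t$. Let $\beta=\psi(\xi)$, which depends continuously on $\kappa$.

In the limiting case $\kappa=\delta$ we have $u<t$ on $(0,\omega)$. Also $t>0$ in
that case, since $s>1$ on $(-1,0)$. So for $\kappa$ near $\delta$ we have $t>0$ and
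$\beta>\pi/6$. As $\kappa\to1$ we have $s(-r)\to(1+r)/(1-r)$, and so
$t\to-\infty$. We may therefore fix $\kappa$ with $Nt=-\log(2\sin\beta)$.

Let $V$ and $\gamma=\gamma_{0,\omega,\beta}$ correspond to these parameters. Then
$\re V=1$ where $u>t$ and $\re V=0$ where $u<t$. Also $n_{NF}=D$ on $(0,\omega)$.
By \eqref{pair} and the case of equality in \eqref{young},
\begin{align}
\cR(Nt)+N\int(u-t)^+dm&=\cL(\beta)+N\int u\,\re V\,dm\notag\\
&=\cL(\beta)+\frac12\int_0^\omega\gamma(\theta)
\Big(D-\frac{N\theta}\pi\Big)d\theta\le\Phi_N(D).\label{dual}
\end{align}

{\sl The polynomial.} Let $P$ have $P(0)=1$, a zero of multiplicity $D$ at $1$,
and simple zeros at the $N-D$ points $e^{i\theta}$, $0<\theta<2\pi$, where
$N\mu((0,\theta])\in\frac12+\mathbb Z$. Its coefficients are real, and multiplying
by $\pm1$ would make it monic. Put $E=\log P-NF$. We claim that
\begin{equation}\label{sub}
|e^{E(z)}-1|\le1\qquad(|z|<1).
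\end{equation}
Granting this, Littlewood's subordination theorem \cite[Theorem 1.7]{Du} applies
to the subharmonic function $(Nt+\log|1+w|)^+$, and gives
$\int(Nt+\re E)^+dm\le\cR(Nt)$. Since $\log|P|=N(u-t)+Nt+\re E$, the proposition
then follows from \eqref{dual}.

{\sl Proof of \eqref{sub}.} On the upper half-disk define
$$
\varphi=Z+iY=\frac N{2\pi i}(\log z-2F+2t)-\frac D2,\qquad
z\varphi'=\frac N{2\pi i}T .
$$
The function $B=e^{2\pi i\varphi}=(-1)^Dz^Ne^{-2N(F-t)}$ is analytic in the whole
disk and real on the real axis. On the upper semicircle $Z=N\mu((0,\theta])$ and
$Y=N(u-t)/\pi$. Counting zeros, we find there that
$$
\im E=\pi\big(Z-\lfloor Z+\tfrac12\rfloor\big)=\arg(1+e^{2\pi iZ}).
$$
So $\im E=0$ and $B>0$ for $0<\theta<\omega$. For $\omega\le\theta\le\pi$ we have
$|B|=1$ and $\im E=\arg(1+B)$.

On each semicircle $|z|=r<1$ the function $Z$ increases strictly from $-D/2$ to
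$(N-D)/2$. Hence $Z=0$ on an analytic curve $\mathcal C$ issuing from the origin.
For $0<\theta<\omega$ on the unit circle we have $Z=0$ and
$\partial Z/\partial r=Nu'/\pi$. So $Z<0$ just inside the circle when
$\theta<\theta_*$, and $Z>0$ just inside when $\theta_*<\theta<\omega$. It follows
that $\mathcal C$ ends at $e^{i\theta_*}$.

Let $\mathcal U$ be the part of the half-disk where $Z>0$. It is bounded by
$\mathcal C$, the arc $\theta_*\le\theta\le\pi$, and the segment $[-1,0]$. As
$\varphi'\ne0$, the function $Y$ is monotone along $\mathcal C$. It goes from
$+\infty$ to $N(u(\theta_*)-t)/\pi>0$, so $0<B<1$ on $\mathcal C$. Also $|B|\le1$
on the arc. The maximum principle, applied to $\mathcal U$ together with its
mirror image, shows that $|B|<1$ in $\mathcal U$ and on $(-1,0)$.

Put $G=E-\log(1+B)$. Consider the function equal to $\im G$ on $\mathcal U$ and to
$\im E$ on the rest of the half-disk. Near $\mathcal C$ the sign of $\arg(1+B)$ is
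that of $Z$, so there our function equals $\min(\im E,\im G)$. It is therefore
bounded and superharmonic. Its boundary values vanish with finitely many
exceptions, and so it is nonnegative.

By reflection, $G$ is analytic and real along the boundary from $e^{i\theta_*}$
through $-1$ to $0$, and $E$ is analytic and real along the arc from $1$ to
$e^{i\theta_*}$. An analytic function with nonnegative imaginary part is
nondecreasing along any positively oriented boundary arc on which it is real.
Since $G(0)=0$, we conclude that $G\le0$ for $\theta_*\le\theta\le\pi$. Likewise,
for $0<\theta\le\theta_*$,
$$
E(e^{i\theta})\le E(e^{i\theta_*})\le\log\big(1+B(e^{i\theta_*})\big)\le\log2 .
$$
Thus on the upper semicircle $e^E$ either lies in $(0,2]$, or equals $e^G(1+B)$
with $0<e^G\le1$ and $|B|\le1$. In both cases $|e^E-1|\le1$, and the same holds on
the lower semicircle by symmetry. As $E\in H^2$, the function $e^E$ is bounded,
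and \eqref{sub} follows.
\end{proof}

The proof of Theorem \ref{thm2} is complete.

\section{Asymptotics and concluding remarks.}

\begin{proof}[Proof of Corollary \ref{cor3}]
Since $0\le\cL\le h_0$, we have
$$
(h-h_0)/c(\beta_0)\le K(h)\le h/c(\beta_0),
$$
which gives the behavior as $h\to\infty$. Both $\cL$ and $c$ are unimodal, so the
minimizing $\beta$ lies in $[\beta_0,\pi/6]$. We have $K(h)\le C_0^2(h-h_0)$, so
as $h\to h_0$ the minimizer satisfies $\cL(\beta)\to h_0$. Hence $\beta\to\pi/6$
and $K(h)\sim C_0^2(h-h_0)$.

Write $\Delta=\Delta(N,h)$ and $d=\pi\Delta/N$. By \eqref{Philower} we have
$\Delta^2\ll NK(h)$ and $d^2\ll h/N$, so we may assume that $h/N$ is small. Lemma
\ref{lem8}(c) gives $\Delta^2\ge(1-d^2/25)NK(h)$. In the other direction, take the
minimizing $\beta$ and $\kappa=bM_0/(2M_1)$ in \eqref{JA}. Then
$A(w)=b-w+O(b^3)$ for $w\le\kappa$, and so
$$
h=\Phi_N(\Delta)\ge\cL(\beta)+\big(1+O(d^2)\big)c(\beta)\Delta^2/N .
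$$
Thus $\Delta^2=NK(h)(1+O(h/N))$, and Theorem \ref{thm2} completes the proof.
\end{proof}

Letting first $N\to\infty$ and then $h\to h_0$ in Corollary \ref{cor3} shows that
$C_0$ is optimal. This finishes the proof of Theorem \ref{thm1}.

To recover the inequality of Carneiro and Milinovich, apply \eqref{goal} to $P^n$
and let $n\to\infty$. This gives $h(P)\ge\frac N{2\pi}J(\gamma;0,d)$ with
$d=\pi\D(P)/N$, for every weight with $a=0$. Choose $\omega=d$ and $\xi=d/3$. Then
$\pi\gamma$ is at least the Green function of the strip $0<\re\theta<d$. Rescaling
the case $d=\pi$ of \eqref{full} gives $J(\gamma;0,d)\ge2h_0d^2/\pi$, that is,
$h(P)\ge h_0\D(P)^2/N$.

The additive constant in Theorem \ref{thm1} can be lowered to $1$ at the cost of
replacing $C_0$ by some absolute constant. To see this, put
$\epsilon^2=N(h(P)-h_0)$. By Theorem \ref{thm1} we may assume that $\epsilon$ is
small. Since $\cR(x)-h_0-\frac23x\gg\min(x^2,|x|)$, Lemma \ref{lem5} gives
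$$
\int\min\big(\log^2|q|,\big|\log|q|\big|\big)\,dm\ll\epsilon^2/N .
$$
This forces $\|q\|_\infty\le4$, for otherwise Bernstein's inequality would give
$|q|\ge2$ on an arc of length $1/N$. It follows that
$$
\|q-1\|_\infty^2\le N\|q-1\|_2^2
=N\int\big(|q|^2-1-2\log|q|\big)dm\ll\epsilon^2 ,
$$
and then \eqref{argq} gives $\D(P)\le1+O(\epsilon)$.

Looking back, the term $\cL(\beta)$ entered both halves of the argument through
the function $\cR$. In the upper bound it came from Lemma \ref{lem5}, and in the
lower bound from the subordination \eqref{sub}. The constant $2$ arose in
Proposition \ref{prop6}: one zero was lost in passing from $P$ to $q$, and one in
comparing $L(\re V)$ with a harmonic function. A proof with $1$ in place of $2$
and the same $C_0$ would have to recover half of this loss.

\end{document}
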